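# Hidden Persistent Forcing Becomes Visible at an Iterated-Logarithm Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slow hidden driver can be mistaken for the intrinsic memory of an observed variable. For a driven AR(1) benchmark, Bi, Zhang and Calhoun found that the local Whittle divergence $D$ from the one-pole family is quartic in the coupling $\lambda$, and they placed the detection boundary at the BIC balance $ND=\log N$. This paper determines the boundary over all tests, under the exact Gaussian law of the record. For a driver with $k$ relaxation modes of unknown timescales, the minimax error drops from one to zero when the total divergence crosses $k\log\log N$. The constant is sharp, and the result is uniform in the coupling and through timescale coalescence. With arbitrarily many modes the boundary has order $\sqrt{\log N}$. For an oscillatory driver with coherence time at most $T$ it is $\log T$. The benchmark divergence is also obtained globally in closed form. It has order $\lambda^8$ at coalescence, where the critical coupling is $N^{-1/8}$.

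## I. Introduction

Excess low-frequency power in a record may come from the observed variable's own relaxation or from a slow input that was not measured. The distinction is basic to stochastic climate models [1] and to other reduced descriptions. It is hard to draw because refitting the reduced model absorbs much of the input's effect.

Bi, Zhang and Calhoun [2] quantified this absorption for an AR(1) variable with pole $a$, forced by a hidden AR(1) variable with pole $b$. Their theorem gives $D=C_4\lambda^4+O(\lambda^6)$ along a local branch of fits, with $C_4\propto(a-b)^2$. Balancing $ND$ against the BIC penalty gives a coupling scale $(\log N/N)^{1/4}$. They leave open the global minimum, the first nonzero term at $a=b$, and any impossibility theorem for general tests. A sequel [3] removes the degeneracy at $a=b$ by adding a second observed channel.

What a single channel can reveal has remained undetermined. Likelihood-ratio limits and admissible tests are known for related ARMA problems [4–6]. I know of no sharp minimax boundary that covers both coalescence and hidden timescales that grow with the record.

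This paper supplies that boundary, with an explicit test and a matching lower bound for every test. For the benchmark of Ref. [2], the required divergence is $\log\log N$ in place of $\log N$. The paper then classifies how the boundary changes with the driver. Even an arbitrary continuum of relaxation modes can be detected far below the BIC balance.

## II. Solvable Model and Exact Coalescence Geometry

Let
$$X_{t+1}=aX_t+\lambda F_t+\epsilon_t ,\tag{1}$$
where $\epsilon$ is Gaussian white noise of variance $\sigma^2$ and $F$ is an independent stationary Gaussian process with spectrum $S_F$. The stationary record $X_1,\dots,X_N$ is observed up to an unknown additive constant. Put
$$x=\sin^2(\omega/2),\qquad P_c=1-2c\cos\omega+c^2=(1-c)^2+4cx .$$
The observed spectrum is
$$S=\sigma^2\,\frac{1+h}{P_a},\qquad h=\lambda^2S_F/\sigma^2 .\tag{2}$$
Write $\langle g\rangle$ for the average of $g$ over $[-\pi,\pi]$, and set $\Phi(y)=y-\log(1+y)$. The global Whittle divergence from the one-pole family is
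$$D(S)=\inf_{|c|<1,\ \tilde\sigma>0}\ \tfrac12\big\langle\Phi(SP_c/\tilde\sigma^2-1)\big\rangle .\tag{3}$$

**Proposition 1.** *Let $|a|<1$.*

*(a) For an AR(1) driver with pole $|b|<1$ and innovation variance $\sigma_\eta^2$, put $\kappa=\lambda^2\sigma_\eta^2/\sigma^2$. Let $\theta$ be the root in $(-1,1)$ of $\kappa\theta=(b-\theta)(1-b\theta)$, and put $\zeta=(\theta-a)(\theta-b)$. For every $\lambda$,*
$$D=\frac12\log\left[1+\frac{\zeta^2}{(1-ab)\,[(1-ab)(1-\theta^2)+2\zeta]}\right].\tag{4}$$

*(b) Let $S_F$ be bounded and nonconstant, and put $\tilde e=2(\cos\omega-a)/P_a$. If $S_F/\sigma^2=c_0+c_1\tilde e$ for constants $c_0,c_1$, then*
$$D=\frac{c_1^4}{2(1-a^2)^3}\,\lambda^8+O(\lambda^{10}).$$
*Otherwise $D=C_4\lambda^4+O(\lambda^6)$ with $C_4>0$.*

Since $\theta=b-\kappa b/(1-b^2)+O(\kappa^2)$, Eq. (4) recovers the quartic coefficient of Ref. [2]. At $a=b\neq0$ it gives $D\sim C_8\lambda^8$. The two coefficients are
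$$C_4=\frac{\sigma_\eta^4}{2\sigma^4}\frac{b^2(a-b)^2}{(1-b^2)^3(1-ab)^2},\qquad C_8=\frac{\sigma_\eta^8}{2\sigma^8}\frac{a^4}{(1-a^2)^7}.\tag{5}$$

Coalescence therefore delays the signal to eighth order without erasing it. For $a,b>0$ and $\lambda\ne0$, exact darkness occurs only when $\theta=a$, that is, on the curve $\kappa=(b-a)(1-ab)/a$ with $b>a$. This is a pole–zero cancellation of the kind discussed by Granger and Morris [7].

## III. Sharp Detectability Law

Because of the dark curve, a large coupling does not guarantee detection. The appropriate measure of signal strength is the total divergence carried by the mean-subtracted record:
$$D_N(S)=\inf_{|c|<1,\ \tilde\sigma>0}\ \frac12\sum_{j=1}^{N-1}\Phi\!\left(\frac{S(\omega_j)P_c(\omega_j)}{\tilde\sigma^2}-1\right),\qquad\omega_j=\frac{\pi j}{N}.\tag{6}$$
This is the finite-record version of $ND$. It only measures separation. All probabilities below refer to the exact law of Eq. (1).

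Fix $0<\bar a<1$. Under both hypotheses, $a\in[0,\bar a]$, $\sigma>0$ and the mean are unknown. The null hypothesis is $h=0$. For a class $\mathcal C$ of spectra, the minimax error is
$$\mathcal E_N(\mathcal C,\rho)=\inf_{\text{tests}}\Big[\sup_{h=0}\Pr(\text{reject})+\sup_{S\in\mathcal C,\ D_N(S)\ge\rho}\Pr(\text{accept})\Big].$$
Guessing gives the value one.

A relaxation mode with pole $b\in[0,1)$ has timescale $\tau=1/(1-b)$. Let $\mathcal R_k(T)$ consist of the spectra (2) with
$$h=\sum_{i=1}^k\frac{q_i}{P_{b_i}},\qquad q_i\ge0,\quad \tau_i\le T .\tag{7}$$
The benchmark with nonnegative poles is the case $k=1$. The amplitudes are unrestricted, and any poles may coincide.

**Theorem 1.** *Fix $k\ge1$ and $0<\varepsilon<1$. Let $T=T_N\in[1,\infty]$, $\rho=\rho_N$ and $L=1+\log\min(T,N)$.*

*(a) If $\rho\to\infty$ and $\rho\ge(1+\varepsilon)k\log L$, then $\mathcal E_N(\mathcal R_k(T),\rho)\to0$.*

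*(b) If $L\to\infty$ and $\rho\le(1-\varepsilon)k\log L$, then $\mathcal E_N(\mathcal R_k(T),\rho)\to1$. This holds even when $a$, $\sigma$ and the mean are known.*

With no prior bound on the timescales, the boundary is therefore
$$D_N=k\log\log N .\tag{8}$$

*Mechanism.* Two modes with $\tau\le\tau'$ have normalized spectral overlap of order $(\tau/\tau')^{1/2}$. A record thus resolves about $L$ timescales and about $L^k$ combinations of $k$ modes. The boundary is the logarithm of this count.

For fixed poles, the theorem translates into coupling thresholds.

**Corollary 1.** *Fix $0\le a<\bar a$, $0<b<1$ and the noise variances, and let $\lambda=\lambda_N\to0$. Put $n=4$ if $a\ne b$ and $n=8$ if $a=b$.*

*(a) If $N\lambda^n\to\infty$, some test has total error tending to zero. If $N\lambda^n\to0$, the total error of every test is at least $1-o(1)$.*

*(b) For each $\varepsilon>0$, a single test, which uses no parameter value and no bound on $b$, has total error tending to zero whenever*
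$$|\lambda|\ge(1+\varepsilon)\left(\frac{\log\log N}{C_nN}\right)^{1/n}.$$

## IV. Operational Tests

The tests use the cosine coefficients
$$Y_j=\sqrt{2/N}\,\sum_{t=1}^NX_t\cos[\omega_j(t-\tfrac12)],\qquad1\le j<N,$$
which do not depend on the mean. A function of frequency is identified with its vector of values at the $\omega_j$, and products are componentwise. Let $\mathcal P=\{P_c/\tilde\sigma^2:0\le c<1,\ \tilde\sigma>0\}$. For $p\in\mathcal P$, the observed and population residuals are
$$e_p=Y^2p-1,\qquad f_p=Sp-1 .$$

**Binned statistic.** Divide the frequencies into octaves $[\pi2^{-l-1},\pi2^{-l})$, $l\ge0$. Split each octave containing at least $M$ indices into $M$ consecutive bins whose sizes differ by at most one. In smaller octaves, each index is a bin. The absolute constant $M$ is fixed in Appendix D.

For $J=N2^{-l}\ge2$, the band $j<J$ contains $d\asymp\log J$ bins. Let $\Pi$ replace a vector on this band by its bin averages, and put
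$$Q_J(p)=\|\Pi e_p\|^2-2d .$$

**Scan statistic.** Fix a small $\delta>0$. Take a grid of spacing $\delta$ for $a\in[0,\bar a]$ and for each $\log\tau_i\in[0,\log\min(T,N/\delta)]$. Each grid point gives a denominator $w=P_a\prod_iP_{b_i}$. On the band $j\ge J$, let $\Pi_w$ be the orthogonal projection onto
$$V_w=\{g(x)/w:\ g\text{ a polynomial of degree at most }k+1\}.$$

**Decision rule.** Replace $\rho$ by $\min(\rho,\log N)$. Choose $J\in[\rho^2,2\rho^2)$ and $(1+\varepsilon)^{-1/2}<\vartheta<1$. Reject the null if every $p\in\mathcal P$ satisfies
$$Q_J(p)>\sqrt\rho\qquad\text{or}\qquad\max_w\|\Pi_we_p\|>2\vartheta\sqrt\rho .\tag{9}$$

For small enough $\delta$, this test attains Theorem 1(a). Only denominators are discretized, so the grid error is a small fraction of the residual however nearly the numerator cancels. This makes the test uniform through coalescence.

## V. Universality and Specificity of the Boundary

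### A. Arbitrarily many relaxation modes

Let $\mathcal R_\infty$ consist of the spectra (2) with $h=\int P_b^{-1}\,d\mu(b)$, where $\mu$ is any positive measure on $[0,1)$ with $\int(1-b)^{-1}d\mu<\infty$. This class contains every $\mathcal R_k(T)$. It also contains long-memory drivers and every regularly sampled linear observable of a reversible Ornstein–Uhlenbeck system.

**Theorem 2.** *$\mathcal E_N(\mathcal R_\infty,\rho)\to0$ if and only if $\rho/\sqrt{\log N}\to\infty$. If $\rho/\sqrt{\log N}\to0$, then $\mathcal E_N(\mathcal R_\infty,\rho)\to1$.*

The optimal rate is attained by thresholding $\inf_pQ_N(p)$. Computing this statistic is a two-parameter nonnegative least-squares problem.

### B. Oscillatory AR(2) driver

Fix $0<\bar\varphi<\pi/2$. Let $\mathcal O(T)$ consist of the spectra (2) with
$$h=\frac{q}{P_r(\omega-\varphi)P_r(\omega+\varphi)},$$
where $q\ge0$, $1\le\tau=1/(1-r)\le T$ and $\bar\varphi\le\varphi\le\pi-\bar\varphi$.

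**Theorem 3.** *Fix $0<\varepsilon<1$, and let $T\to\infty$ with $T\le N/(\log N)^4$. Then $\mathcal E_N(\mathcal O(T),\rho)$ tends to zero if $\rho\ge(1+\varepsilon)\log T$, and to one if $\rho\le(1-\varepsilon)\log T$.*

### C. Classification

| Hidden driver | Boundary for $D_N$ | Precision |
|---|---|---|
| $k$ modes, bounded timescales | any divergent sequence suffices | no logarithm |
| $k$ modes, unrestricted timescales | $k\log\log N$ | sharp constant |
| Arbitrarily many modes | $\sqrt{\log N}$ | sharp order |
| Oscillator, coherence time at most $T$ | $\log T$ | sharp constant |

## VI. Discussion

Two separate effects make hidden forcing hard to see. Tangent absorption, identified in Ref. [2], determines how much divergence a given coupling produces. The number of distinguishable hidden spectra determines how much divergence a test needs. Coalescence changes the first quantity and leaves the leading order of the second unchanged.

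The balance $ND=\log N$ turns out to be the minimax boundary for an oscillator whose coherence time may reach $N/(\log N)^4$. For relaxation modes, whatever their number, it exceeds the boundary by an unbounded factor.

These results are asymptotic and Gaussian. At practical record lengths $\log\log N$ is small, so lower-order terms will matter and the thresholds would need calibration. No simulations are reported.

---

# Appendices

## Appendix A: Overview and Literature Positioning

The model and the quartic projection law are from Ref. [2]. The closest time-series results are Hannan's likelihood-ratio limit for an AR(1) signal in white noise [4], the admissible tests against ARMA(1,1) alternatives [5], and the limit theory for ARMA order tests [6].

Each scale found here has a precedent in another model. Iterated logarithms occur in normal mixtures [8] and adaptive testing [9]. Square-root-of-dimension rates occur in Gaussian sequence and cone testing [10, 11]. The logarithmic cost of an unknown frequency goes back to Fisher [12]. Singular information is known to slow rates [13] and to arise in unobserved-component models [14]. Scanning over nets and truncating second moments are standard methods [15, 16].

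The main new tool is Lemma 2(c), a derivative bound for the refitted residual that is uniform in all poles and amplitudes.

Below, $c$ and $C$ are positive constants depending only on $\bar a,\bar\varphi,k$, unless a subscript shows otherwise. All $O_P$ bounds are uniform over the class considered. Four standard facts are used.

- **(F1)** For $Z\sim N(0,R)$ and a polynomial $G$, $\operatorname{Var}G(Z)\le\|R\|\,E\|\nabla G\|^2$ [17].
- **(F2)** A quadratic polynomial $G$ in Gaussian variables satisfies $EG^4\le81(EG^2)^2$ [18].
- **(F3)** If the $g_i$ are independent standard normal, $\sum\nu_i^2\le1$ and $|\nu_i|\le\eta$, then $\Pr[\sum\nu_i(g_i^2-1)>2\sqrt t+2\eta t]\le e^{-t}$. The proof in Ref. [19] covers signed weights, since $\log Ee^{y(g^2-1)}\le y^2/(1-2|y|)$ for $|y|<1/2$.
- **(F4)** Let $\Xi$ be a square-integrable random linear map on a space of dimension $n$. Then $\|\Xi g\|^2\le K\,E\|\Xi g\|^2$ for all $g$ simultaneously, where $EK\le n$. To see this, take a basis $g_i$ orthonormal for the form $E\|\Xi g\|^2$, modulo its kernel, and put $K=\sum\|\Xi g_i\|^2$.

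## Appendix B: Proof of Proposition 1

Jensen's formula gives $\langle\log P_c\rangle=0$. Minimizing Eq. (3) over $\tilde\sigma$ and then over $c$ yields the classical prediction-error formula
$$2D=\log\min_c\langle SP_c\rangle-\langle\log S\rangle=\log(\gamma_0-\gamma_1^2/\gamma_0)-\langle\log S\rangle,\tag{B1}$$
where $\gamma_t=\langle S\cos t\omega\rangle$.

**(a)** The equation for $\theta$ says that $P_b+\kappa$ is proportional to $P_\theta$. By scale invariance, take $S=P_\theta/(P_aP_b)$, so that $\langle\log S\rangle=0$. The following computation holds for any $|\theta|<1$.

Put $s=a+b$, $u=ab$ and $\Delta=(1-a^2)(1-b^2)(1-u)$. The autocovariances of $1/(P_aP_b)$ at lags $0,1,2$ are $(1+u)/\Delta$, $s/\Delta$ and $(s^2-u-u^2)/\Delta$. Hence
$$\Delta\gamma_0=(1+\theta^2)(1+u)-2\theta s=(1-u)(1-\theta^2)+2\zeta=:G,$$
$$\Delta(\gamma_0\pm\gamma_1)=(1+u\pm s)\,[\zeta+(1-u)(1\mp\theta)].$$
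The two square brackets multiply to $\zeta^2+(1-u)G$, and $(1+u)^2-s^2=\Delta/(1-u)$. Thus $\gamma_0-\gamma_1^2/\gamma_0=1+\zeta^2/[(1-u)G]$, which proves Eq. (4).

**(b)** One has $P_{a+y}/P_a=1-y\tilde e+y^2/P_a$, $\langle\tilde e\rangle=0$ and $\langle\tilde e^2\rangle=2\langle1/P_a\rangle$. Expanding Eq. (B1) therefore gives
$$4D=\langle h^2\rangle-\langle h\rangle^2-\langle h\tilde e\rangle^2/\langle\tilde e^2\rangle+O(\lambda^6).$$
The quartic term vanishes exactly when $S_F\in\operatorname{span}\{1,\tilde e\}$. In that case $P_a(1+h)$ is positive and affine in $\cos\omega$. It is thus a multiple of $P_\theta$, with $\theta=a-c_1\lambda^2+O(\lambda^4)$. Apply the computation in (a) with $b=a$ and $\zeta=c_1^2\lambda^4+O(\lambda^6)$. ∎

## Appendix C: Exact Covariance of the Cosine Coefficients

Put $Z_j=Y_j/\sqrt{S(\omega_j)}$, $\xi=Z^2-1$ and $R=\operatorname{Cov}Z$. Let $\Gamma(S)$ be the $N\times N$ Toeplitz covariance matrix of $S$.

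**Lemma 1.** *For $S\in\mathcal R_\infty$,*
$$\|R\|\le C,\qquad\sum_j(R_{jj}-1)^2\le C,\qquad R_{jj}\ge c .$$
*If $h=0$, then $\|R\|\le1$. For every vector $u$,*
$$E(u\cdot\xi)^2\le C\|u\|^2 .\tag{C1}$$

*Proof.* The cosine vectors are eigenvectors of the path-graph Laplacian $\mathcal L$, with eigenvalues $4x_j$ [20]. The matrix $\Gamma(1/P_b)^{-1}$ equals $(1-b)^2\mathrm{Id}+b\mathcal L$, plus $b(1-b)\ge0$ in the first and last diagonal entries. In the cosine basis, therefore, $\Gamma(1/P_b)\preceq\operatorname{diag}(1/P_b(\omega_j))$. This settles the case $h=0$. Restrict to $j\ge1$, integrate over $\mu$, and use $(1-\bar a)^2\le P_a\le4$ to get $\|R\|\le C$.

Summing geometric series gives $EY_j^2=\pi^{-1}\int_0^\pi K_jS\,d\omega$, where
$$K_j(\omega)=\frac2N\sin^2\!\frac{N(\omega-\omega_j)}2\;\frac{x(1-x_j)}{(x-x_j)^2},\qquad\frac1\pi\int_0^\pi K_j\,d\omega=1 .$$
As functions of $x$, $1+h$ is nonincreasing and $x(1+h)$ is nondecreasing. So $S(\omega)/S(\omega_j)$ lies in $[(x_j/x)^2,1]$ for $x\ge x_j$, and in $[1,(x_j/x)(1+C(x_j-x))]$ for $x<x_j$. In both cases it differs from one by at most $C|x-x_j|/x$. Also
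$$|x-x_j|=\Big|\sin\frac{\omega-\omega_j}2\Big|\sin\frac{\omega+\omega_j}2\ge\pi^{-2}\sqrt{1-x_j}\;|\omega-\omega_j|\max(\omega,\omega_j).$$
Substituting $y=N(\omega-\omega_j)$ gives
$$|R_{jj}-1|\le C\int_{\mathbb R}\frac{\sin^2(y/2)\,dy}{|y|\max(|y|,\pi j)}\le C\,\frac{\log(2j)}j,$$
which is square summable.

On $[\omega_j-\pi/(2N),\omega_j]$ one has $S\ge S(\omega_j)$, $x\ge x_j/4$ and $|x-x_j|\le\frac32|\omega-\omega_j|\sqrt{x_j(1-x_j)}$. Hence $K_j\ge cN$ there, and $R_{jj}\ge c$.

Finally, $u\cdot\xi$ has mean at most $C\|u\|$ in modulus and variance at most $2\|R\|^2\|u\|^2$. This proves Eq. (C1). ∎

## Appendix D: Regularity of the Refitted Residual

Call a function $u(\omega)$ *$K$-regular* on an interval $I\subset[0,\pi]$ if $\sup_I|u'|\le K|I|^{-1}\sup_I|u|$, where $K\ge1$.

**Lemma 2.**

*(a) If $u$ is $K$-regular on $I$ and $N|I|\ge C_K$, then $\sup_Iu^2\le C_K(N|I|)^{-1}\sum_{\omega_j\in I}u(\omega_j)^2$.*

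*(b) Let $g$ be a polynomial in $x$ of degree at most $n$. If $w>0$ and $|(\log w)'|\le K/|I|$ on $I$, then $g/w$ is $C_{n,K}$-regular on $I$.*

*(c) For $S\in\mathcal R_\infty$ and $p\in\mathcal P$, the residual $f_p$ is regular on every octave, with an absolute constant.*

*Proof.* (a) The inequality $|u|\ge\frac12\sup_I|u|$ holds on a subinterval of length $|I|/(2K)$. That subinterval contains at least $N|I|/(4\pi K)$ grid points.

(b) Let $\ell$ be the length of $x(I)$. Markov's inequality for polynomials gives $|dg/dx|\le2n^2\ell^{-1}\sup_I|g|$. Since $dx/d\omega=\frac12\sin\omega$ is nonnegative and concave, it is at most $2\ell/|I|$ on $I$. So $g$ is regular. Division by $w$ preserves regularity because $\sup_Iw\le e^K\inf_Iw$.

(c) Put $g=P_a\,p\,f_p=\sigma^2p^2(1+h)-P_a\,p$, and write $p=p_0+p_1x$. Three derivatives remove all polynomial terms and leave
$$\frac{d^3g}{dx^3}=-24\sigma^2\int\frac{b\,[4bp_0-(1-b)^2p_1]^2}{P_b^4}\,d\mu(b).$$
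The integrand is nonnegative, so no cancellation remains. Across an octave, $x$ and every $P_b$ change by a factor of at most $4$. Hence $|d^3g/dx^3|$ changes by a factor of at most $4^4$.

A third difference with step $\ell/3$ shows that $|d^3g/dx^3|\le216\,\ell^{-3}\sup|g|$ at some point of the octave. It is therefore at most $C\ell^{-3}\sup|g|$ throughout. Write $g$ as its quadratic Taylor polynomial plus a remainder. The remainder is at most $C\sup|g|$, and its $x$-derivative is at most $C\ell^{-1}\sup|g|$. Applying Markov's inequality to the quadratic part shows, as in (b), that $g$ is regular.

Finally, $|(\log P_ap)'|\le2\cot(\omega/2)\le4/|I|$ on an octave. So $f_p$ is regular. ∎

By (a) and (c), $\|f_p-\Pi f_p\|\le(C/M)\|f_p\|$ on each octave with at least $M$ indices, for an absolute $C$ and large $M$. On smaller octaves $\Pi$ is the identity. Fix $M$ so large that, on every band $j<J$,
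$$\|\Pi f_p\|\ge\tfrac12\|f_p\| .\tag{D1}$$
Bin sizes grow geometrically, so $\sum_B|B|^{-1}\le C$.

**Lemma 3.** *Let $S\in\mathcal R_\infty$, $p\in\mathcal P$, $f=f_p$ and $A=\sum_{j<J}f_j^2$. If $J\ge C(1+A)$, then $\sum_{j<J}\Phi(f_j)\le C(1+A)$.*

*Proof.* By Lemma 2 there is an index $n<J$ with $n\le C(1+A)$ such that $|f_j|\le\frac12$ for $n\le j<J$. These indices contribute at most $A$.

For $j<n$, both $S$ and $p/x$ are nonincreasing. Hence $1+f_j\ge(1+f_n)x_j/x_n\ge\frac12(j/n)^2$. These indices contribute at most $\sqrt{nA}+\sum_{j<n}\log(2n^2/j^2)\le C(1+A)$. ∎

## Appendix E: Uniform Control of the Binned Statistic

**Lemma 4.** *Let $\alpha>0$ and $S\in\mathcal R_\infty$, and take norms over $j<J$. With probability at least $1-\alpha$,*
$$Q_J(p)\ge c_\alpha\|f_p\|^2-C_\alpha\sqrt d\quad\text{for all }p\in\mathcal P .$$
*If $h=0$, then $Q_J(1/S)=O_P(\sqrt d)$.*

*Proof.* Every $f=f_p$ lies in the fixed space $\operatorname{span}\{1,S,Sx\}$, and $e_p=fZ^2+\xi$. Expand $\|\Pi e_p\|^2$ into three terms.

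*Noise term.* Put $z_B=|B|^{-1/2}\sum_B\xi_j$, so that $\|\Pi\xi\|^2=\sum_Bz_B^2$. Let $r_B$ be the average of $R_{jj}-1$ over $B$. Then
$$Ez_B^2=|B|r_B^2+\frac2{|B|}\sum_{i,j\in B}R_{ij}^2\ge|B|r_B^2+2(1+r_B)^2\ge2-\frac4{|B|}.$$
Thus $E\|\Pi\xi\|^2\ge2d-C$. If $h=0$, the same identity and Lemma 1 give $E\|\Pi\xi\|^2\le2d+C$.

The squared gradient of $\sum z_B^2$ with respect to $Z$ is $16\sum_Bz_B^2\,|B|^{-1}\sum_{j\in B}Z_j^2$. By (F1), (F2), Eq. (C1) and Cauchy–Schwarz, the variance is at most $Cd$. This proves the claim for $h=0$, and in general $\|\Pi\xi\|^2\ge2d-O_P(\sqrt d)$.

*Cross term.* One has $\Pi(fZ^2)\cdot\Pi\xi=\Pi f\cdot\xi+\Pi(f\xi)\cdot\Pi\xi$. For fixed $f$, Eq. (C1) bounds its expected modulus by
$$C\|f\|+C\sum_B|B|^{-1/2}\|f\|_B\le C\|f\| .$$
Expand $f$ in an orthonormal basis of the fixed space. This bounds the cross term by $O_P(1)\|f\|$ for all $p$ at once.

*Signal term.* Call a bin large if it has at least $n$ elements, and small otherwise. Equation (C1) gives $E\|\Pi_{\rm large}(f\xi)\|^2\le C\|f\|^2/n$. By (F4), a large $n=n(\alpha)$ ensures, with probability at least $1-\alpha/4$, that $\|\Pi_{\rm large}(f\xi)\|\le\|f\|/8$ for all $p$.

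The small bins contain at most $Cn$ indices in total. By Lemma 1 there is $\nu=\nu(\alpha)\in(0,1)$ such that $\nu\le Z_j^2\le1/\nu$ at all these indices, with probability at least $1-\alpha/4$. Since $1+f>0$, each small bin then satisfies
$$\sum_Bf_jZ_j^2\ge\nu\sum_B(1+f_j)-\frac{|B|}\nu\ge\nu\Big|\sum_Bf_j\Big|-\frac{2|B|}\nu .$$
By Eq. (D1), either $\|\Pi_{\rm large}f\|$ or $\|\Pi_{\rm small}f\|$ is at least $\|f\|/4$. In both cases $\|\Pi(fZ^2)\|\ge\nu\|f\|/8-C_\alpha$.

Add the three bounds and absorb the terms linear in $\|f\|$. ∎

## Appendix F: Proof of the Detection Bounds

Since $\mathcal E_N$ is nonincreasing in $\rho$, assume $\rho\le\log N$ in Theorems 1 and 2, and $\rho=(1+\varepsilon)\log T$ in Theorem 3. Under the alternative, $\sum_j\Phi(f_{p,j})\ge2\rho$ for every $p\in\mathcal P$.

### 1. Theorem 2

Reject when $\inf_pQ_N(p)>(\rho\sqrt d)^{1/2}$, where $d\asymp\log N$. This threshold is much larger than $\sqrt d$ and much smaller than $\rho$. Under the alternative, each $p$ either has $\|f_p\|^2\ge\rho$ or, by Lemma 3, has $2\rho\le C(1+\|f_p\|^2)$. So $\|f_p\|^2\ge c\rho$ for all $p$. Lemma 4 shows that both errors tend to zero. ∎

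### 2. Theorem 1(a)

Norms in this subsection are over $j\ge J$.

*Grid.* There are at most $C_\delta L^k$ grid denominators. The logarithm of their number is thus at most $\rho/(1+\varepsilon)+o(\rho)$.

One has $|\partial\log P_b/\partial\log\tau|\le2$. For $\tau\ge N/\delta$, one also has $P_b(\omega_j)=4x_j(1+O(\delta))$, since $x_1\ge N^{-2}$. So the true denominator $w_0$ has a grid neighbor $w$ with $w_0/w=1+O(\delta)$ at every $\omega_j$. Since $f_p\in V_{w_0}$, the vector $f_pw_0/w$ lies in $V_w$. Consequently
$$\|\Pi_wf_p\|\ge(1-C\delta)\|f_p\|\quad\text{for all }p.\tag{F5}$$

Every denominator satisfies $|(\log w)'|\le2(k+1)/\omega$. Lemma 2(a,b) therefore gives
$$\max_j|u_j|\le\eta\|u\|\quad\text{on }V_w\text{ and }V_{w_0},\tag{F6}$$
with $\eta^2=C/J$. In particular, $\eta\sqrt\rho\to0$.

*False alarms.* Take $p=1/S$, so that $e_p=\xi$. By Lemma 4, $Q_J(p)=O_P(\sqrt{\log\rho})$.

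Choose $(1+\varepsilon)^{-1/2}<\vartheta_1<\vartheta$. For a unit vector $u\in V_w$, apply (F3) to the eigenvalues of $R^{1/2}\operatorname{diag}(u)R^{1/2}$. With Lemma 1, this gives
$$\Pr\big[u\cdot\xi>2\vartheta_1\sqrt\rho+2\eta\rho+C\big]\le e^{-\vartheta_1^2\rho}.$$
The unit sphere of $V_w$ has a $\delta$-net of at most $(3/\delta)^{k+2}$ points. A union bound over these nets shows that, with probability tending to one,
$$\max_w\|\Pi_w\xi\|\le(1-\delta)^{-1}(2\vartheta_1+o(1))\sqrt\rho .$$
For small $\delta$ this is below $2\vartheta\sqrt\rho$, and the test accepts.

*Power.* Call $p$ *low* if $\sum_{j<J}f_{p,j}^2\ge\rho^{3/4}$. By Lemma 4, with probability tending to one, all low $p$ satisfy the first condition in Eq. (9).

For any other $p$, Lemma 3 gives $\sum_{j\ge J}\Phi(f_{p,j})\ge(2-o(1))\rho$. If $\|f_p\|\le2\sqrt\rho$, then Eq. (F6) gives $\max_{j\ge J}|f_{p,j}|=o(1)$, so this sum equals $(\frac12+o(1))\|f_p\|^2$. In every case,
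$$\|f_p\|\ge(2-o(1))\sqrt\rho .\tag{F7}$$

Now $e_p-f_p=(Y^2-S)p=(1+f_p)\xi$. Apply Eq. (C1) along an orthonormal basis of $V_w$ to get
$$E\|\Pi_w(e_p-f_p)\|^2\le C(1+\eta\|f_p\|)^2 .\tag{F8}$$
The map $p\mapsto(Y^2-S)p$ is linear, and $w$ does not depend on $p$. So (F4) and Eq. (F5) yield, for all $p$ at once,
$$\|\Pi_we_p\|\ge(1-C\delta)\|f_p\|-O_P(1)(1+\eta\|f_p\|).$$
Choose $\delta$ with $1-C\delta>\vartheta$. By Eq. (F7), with probability tending to one, every $p$ that is not low satisfies the second condition in Eq. (9). ∎

### 3. Theorem 3

Use only the second condition in Eq. (9), on all indices. Take $w=P_aP_r(\omega-\varphi)P_r(\omega+\varphi)$ and numerators of degree at most three. Discretize $a$ and $\log\tau$ with spacing $\delta$, and $\varphi$ with spacing $\delta/T$. This gives at most $C_\delta T\log T$ denominators.

Since $|(\log P_r)'|\le\tau$, Eq. (F5) holds. Lemma 2(a,b), applied on $\lceil T\rceil$ equal intervals, gives Eq. (F6) with $\eta^2=CT/N$, even for the supremum over $[0,\pi]$. Again $\eta\sqrt\rho\to0$. The previous argument therefore applies once Eq. (F8) is proved for this class.

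Consider the matrix with the cosine vectors as eigenvectors and eigenvalues $S(\omega_j)$, $0\le j<N$. Its entries are
$$\sum_{n\in\mathbb Z}(\gamma_{s-t+2Nn}+\gamma_{s+t-1+2Nn}).$$
Subtracting $\Gamma(S)$ leaves columns that are sums of vectors $(\gamma_{s+i})_s$ and $(\gamma_{N+1-s+i})_s$ with $i\ge0$. The spectrum is ARMA(3,2), so $\gamma_t$ obeys a third-order recurrence for $t\ge3$. These vectors thus span at most six dimensions. Hence $\operatorname{Cov}Y-\operatorname{diag}S$ has rank at most six and norm at most $\sup S$.

For a unit vector $u\in V_w$, put $W=\operatorname{diag}(up)$. The variable $u\cdot(e_p-f_p)$ has mean $\operatorname{tr}[W(\operatorname{Cov}Y-\operatorname{diag}S)]$ and variance at most $2\|W\operatorname{Cov}Y\|_F^2$. Its root mean square is therefore at most
$$C\|u(1+f_p)\|+C\eta\sup p\,\sup S .$$
On $[0,\pi]$ one has $h\asymp q/[\tau^{-2}+(\omega-\varphi)^2]$, so $\sup S\le CS(\varphi)$. Also $\sup p\le Cp(\varphi)$. Thus $\sup p\,\sup S\le C(1+f_p(\varphi))\le C(1+\eta\|f_p\|)$, and Eq. (F8) follows. ∎

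## Appendix G: Proof of the Impossibility Bounds

Fix any $a\in[0,\bar a]$, take $\sigma=1$, and set the mean to zero.

### 1. Priors

A *candidate* $h_l$ is a single relaxation mode (with $\varphi=0$) or a single oscillator, scaled so that $N\langle h_l^2\rangle=2v$. On $[0,\pi]$ it is unimodal and comparable to $q/[\tau^{-2}+(\omega-\varphi)^2]$. Its Fourier coefficients satisfy $|\hat h_l(t)|\le Cq\tau e^{-|t|/\tau}$. It follows that
$$\sup h_l\asymp q\tau^2\asymp\sqrt{v\tau/N},\qquad\langle h_l\rangle\asymp\sqrt{v/(N\tau)} .\tag{G1}$$

For two relaxation modes with $\tau\le\tau'$, use $\langle h_lh_{l'}\rangle\le\langle h_{l'}\rangle\sup h_l$. For two oscillators with $\tau=T$, split the integral midway between their centers. The results are, respectively,
$$N\langle h_lh_{l'}\rangle\le Cv\sqrt{\tau/\tau'},\qquad N\langle h_lh_{l'}\rangle\le\frac{Cv}{T^2(\varphi-\varphi')^2}.\tag{G2}$$

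Take $s$ disjoint groups of $m$ candidates. Choose one candidate uniformly and independently from each group. Call the chosen set $H$, and put $h_H=\sum_{l\in H}h_l$. With $\delta=\varepsilon/4$, the designs are as follows.

- **Theorem 1.** Take $s=k$ and $\tau=2^l$, where $l$ runs over the multiples of $\lceil\log L\rceil$ in $[L/4,L/2]$. Then $m\asymp L/\log L$. Put $v=2(1-2\delta)\log m$.
- **Theorem 3.** Take $s=1$, $\tau=T$, and centers spaced by $(\log T)/T$. Then $m\asymp T/\log T$. Put $v=2(1-2\delta)\log m$.
- **Theorem 2.** Take $L=\log N$, $s=m=\lfloor\sqrt L/3\rfloor$ and $\tau=2^l$. The groups are runs of $m$ consecutive integers in $[L/4,L/2]$, separated by gaps of length $m$. Let $v>0$ be fixed.

Put $\chi=\max_l\sup h_l$. In all three designs,
$$s^3v\chi\to0,\qquad s^2v/\tau_{\min}\to0 .\tag{G3}$$

### 2. Separation from the null

Write any $P_c/\tilde\sigma^2$ with $|c|<1$ as $P_a(1+y)$, and put $W=\sup|y|$. Then
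$$\Phi\big((1+h)(1+y)-1\big)=\Phi(h)+\Phi(y)+hy .\tag{G4}$$
Since $P_ay$ is affine in $x$, one has $|y|\ge cW$ at a fixed fraction of the $\omega_j$. So $\sum_j\Phi(y_j)\ge cN\min(W^2,W)$. Since $y>-1$, also $\sum_jh_jy_j\ge-\min(W,1)\sum_jh_j$.

The last two terms of Eq. (G4) therefore sum to at least $-C(\sum_jh_j)^2/N$. For a nonnegative unimodal $g$, one has $\sum_jg(\omega_j)=N\langle g\rangle+O(\sup g)$. For $h=h_H$, Eqs. (G1) and (G3) then show that this loss is $o(1)$. They also give $\sum_jh_H(\omega_j)^2\ge2sv-o(1)$ and $\sup h_H\to0$. Hence, for every $H$,
$$D_N\ge(1-o(1))\,sv/2 .\tag{G5}$$
In Theorems 1(b) and 3, this exceeds $\rho$ for large $N$.

### 3. Exact likelihood

Make the invertible change of variables $U_1=\sqrt{1-a^2}\,X_1$ and $U_t=X_t-aX_{t-1}$ for $2\le t\le N$. These are orthonormal linear combinations of the stationary sequence $(X_t-aX_{t-1})_{t\in\mathbb Z}$, whose spectrum is $1+h$. Thus $U\sim N(0,\mathrm{Id}+A(h))$, where $A$ is linear and $0\preceq A(h)\preceq(\sup h)\mathrm{Id}$.

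Deleting the first row and column of $A(h)$ leaves a Toeplitz matrix with symbol $h$. Parseval's identity gives
$$\operatorname{tr}A(h_l)A(h_{l'})=N\langle h_lh_{l'}\rangle+O\Big(\chi^2+\sum_t|t\,\hat h_l(t)\hat h_{l'}(t)|\Big)=N\langle h_lh_{l'}\rangle+O(\chi^2).$$

Put $G_l=\frac12[U^\top A(h_l)U-\operatorname{tr}A(h_l)]$. Let $\beta$ have at most $2s$ nonzero entries, all in $[0,2]$, and put $A_\beta=\sum\beta_lA(h_l)$. Then $\|A_\beta\|\operatorname{tr}A_\beta^2\le Cs^3v\chi\to0$. With $E_0$ denoting null expectation, uniformly in $\beta$,
$$\psi(\beta):=\log E_0e^{\sum\beta_lG_l}=-\tfrac12\log\det(\mathrm{Id}-A_\beta)-\tfrac12\operatorname{tr}A_\beta=\frac N4\Big\langle\Big(\sum_l\beta_lh_l\Big)^2\Big\rangle+o(1).\tag{G6}$$

The density $\Lambda_H=\exp[\sum_{l\in H}G_l-\psi(1_H)]$ relative to the null defines the law $N(0,(\mathrm{Id}-A(h_H))^{-1})$. The Kullback–Leibler divergence of the true alternative from this law is $O(\operatorname{tr}A(h_H)^4)=o(1)$. Let $\bar\Lambda$ be the prior average of $\Lambda_H$. Whenever Eq. (G5) guarantees $D_N\ge\rho$, Pinsker's inequality and the Neyman–Pearson lemma give
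$$\mathcal E_N\ge E_0\min(1,\bar\Lambda)-o(1).\tag{G7}$$

### 4. Theorems 1(b) and 3

By Eq. (G2), the cross terms in Eq. (G6) tend to zero. So $\psi(\beta)=\frac v2\sum\beta_l^2+o(1)$.

Let $\Lambda'_H$ be $\Lambda_H$ multiplied by the indicator that $G_l\le(1+\delta)v$ for all $l\in H$. Under the density $\Lambda_H$, Chernoff's bound shows that each constraint fails with probability at most $e^{-\delta^2v/2+o(1)}$. The prior average $\bar\Lambda'$ therefore has null mean $1-o(1)$.

Suppose $H$ and $H'$ share $n$ candidates. Bound one copy of each shared $G_l$ by $(1+\delta)v$. This gives
$$E_0\Lambda'_H\Lambda'_{H'}\le e^{n(1+\delta)v+\psi(1_{H\cup H'})-\psi(1_H)-\psi(1_{H'})}=(1+o(1))\,m^{n(1-4\delta^2)} .$$
For independent draws, $n$ is binomial with parameters $s$ and $1/m$. Hence
$$E_0\bar\Lambda'^2\le(1+o(1))(1+m^{-4\delta^2})^s\to1 .$$
Thus $\bar\Lambda'\to1$ in mean square. Since $\bar\Lambda\ge\bar\Lambda'$, Eq. (G7) gives $\mathcal E_N\to1$. ∎

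### 5. Theorem 2

Equation (G6) gives $E_0\Lambda_H\Lambda_{H'}=\exp[\frac N2\langle h_Hh_{H'}\rangle+o(1)]$. By Eq. (G2), pairs from different groups contribute at most $Cvs^22^{-m/2}=o(1)$ to the exponent. Within one group, convexity gives
$$E\exp\big(Cv\,2^{-|l-l'|/2}\big)\le1+(e^{Cv}-1)\,E\,2^{-|l-l'|/2}\le1+C(e^{Cv}-1)/m .$$
The $s=m$ groups are independent, so $\limsup E_0\bar\Lambda^2\le\exp[C(e^{Cv}-1)]$. Equation (G5) gives $D_N\ge v\sqrt{\log N}/7$ for large $N$.

If $\rho=o(\sqrt{\log N})$, then $v$ may be taken arbitrarily small. The inequality $E_0\min(1,\bar\Lambda)\ge1-\frac12(E_0\bar\Lambda^2-1)^{1/2}$ gives $\mathcal E_N\to1$.

If $\rho/\sqrt{\log N}$ is bounded along a subsequence, take $v$ large and fixed. Cauchy–Schwarz applied to $\bar\Lambda=\min(1,\bar\Lambda)\max(1,\bar\Lambda)$ gives $E_0\min(1,\bar\Lambda)\ge1/(1+E_0\bar\Lambda^2)$. So $\mathcal E_N$ does not tend to zero. ∎

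## Appendix H: Proof of Corollary 1

Constants here may depend on the fixed parameters. Let $1/p^*$ be the minimizing spectrum in Eq. (3). Its pole $\gamma_1/\gamma_0$ is nonnegative and tends to $a$, so $1/p^*$ eventually belongs to the null.

The residual $f^*=Sp^*-1$ tends to zero. It lies in the fixed three-dimensional space of quadratics in $x$ divided by $P_aP_b$. Equivalence of norms gives $\sup|f^*|+\sup|f^{*\prime}|\le C\sqrt D$.

Write any competitor as $p^*(1+y)$, and apply Eq. (G4) with $f^*$ in place of $h$. Optimality of $p^*$ gives $\langle f^*y\rangle=0$. Comparing sums with integrals, with $W=\sup|y|$,
$$\sum_j\Phi(f_j^*)=2ND+O(D),\qquad\sum_jf_j^*y_j=O(W\sqrt D),\qquad\sum_j\Phi(y_j)\ge cN\min(W^2,W).$$
Hence $D_N=ND+O(D)\sim C_nN\lambda^n$.

Theorem 1(a) with $T=1/(1-b)$ proves the first claim in (a). The same theorem with $T=\infty$ proves (b).

If $ND\to0$, then $\|\Gamma(S)-\Gamma(1/p^*)\|_F^2\le N\langle(S-1/p^*)^2\rangle\le CND\to0$, while $\Gamma(1/p^*)\succeq c\,\mathrm{Id}$. The Kullback–Leibler divergence between the two Gaussian laws thus tends to zero. So does their total variation distance, which proves the remaining claim. ∎
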